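\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathrm G}
\renewcommand{\H}{\mathrm H}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathrm M}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gt}{\mathfrak t}
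\newcommand{\gz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gsl}{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Closed G$_2$-structures and reductive groups: a short proof]{A short proof of the classification of closed G$_{\mathbf 2}$-structures homogeneous under a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Raffero on closed non-parallel $\G_2$-structures preserved by a transitive reductive Lie group.
All semisimple groups are excluded by one argument: the $3$-form would have an invariant primitive, and it would then vanish on the associative $3$-plane fixed by an involution.
For the remaining groups, the semisimple part is identified by the signature of its Killing form.
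\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a connected $7$-manifold $\M$ is a $3$-form $\f$ whose stabilizer at every point is the compact group $\G_2$. It is called closed when $d\f=0$. We refer to \cite{Bry,FeGr} for the general theory.
Homogeneous closed $\G_2$-structures which are not parallel live only on non-compact manifolds \cite{PR1}.
Some of them are left-invariant structures on Lie groups, see e.g.~\cite{FiRa}. Others arise by multiplying a line with one of the symplectic half-flat $6$-manifolds $\SU(2,1)/\mathrm T^2$ and $\SO(4,1)/\mathrm U(2)$ studied in \cite{PR2}.

Podest\`a and Raffero showed that these products are the only examples on which a reductive group, namely one whose Lie algebra is semisimple plus center, acts transitively. The aim of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Thm.~1.1]{PR}}]\label{Main}
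Let $\f$ be a closed non-parallel $\G_2$-structure on a $7$-manifold $\M$, and let $\G\subseteq\Aut(\M,\f)$ be a reductive Lie subgroup whose action on $\M$ is transitive and irreducible. Then $\M$ is not compact, and
\begin{enumerate}[\rm i)]
\item the center of $\G$ has dimension one, and the semisimple part $\G_s$ of $\G$ is locally isomorphic to $\SU(2,1)$ or to $\SO(4,1)$;
\item there is a coadjoint orbit $\mathcal O$ of $\G_s$ with a $\G_s$-invariant strictly symplectic half-flat structure $(\omega,\psi)$ such that the universal cover of $(\M,\f)$ is isomorphic to $(\mathcal O\times\R,\ \omega\W ds+\psi)$.
\end{enumerate}
\end{theorem}

Here, \emph{irreducible} means that $\G$ has no transitive proper normal Lie subgroup. An $\SU(3)$-structure $(\omega,\psi)$ is \emph{strictly symplectic half-flat} if $d\omega=0$, $d\psi=0$ and $d{*}\psi\neq0$.

Most of the difficulty lies in the following consequence of the theorem, which we shall prove first.

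\begin{corollary}[{\cite[Cor.~1.2]{PR}}]\label{Cor}
A semisimple Lie group of automorphisms of a closed non-parallel $\G_2$-structure is never transitive.
\end{corollary}

The only earlier proof we know is the one in \cite{PR}. It uses the list of subalgebras of $\gg_2$ to reduce the semisimple case to ten families of homogeneous spaces, and it then computes the invariant $3$-forms and their differentials on eight of them.
We replace this analysis with two observations. A rank count shows that $\f$ must be the differential of an invariant $2$-form. On the other hand, such a differential vanishes on the $3$-plane fixed by an involution in the closure of the isotropy group, while $\f$ does not.
Neither the list of subalgebras of $\gg_2$ nor any structure constant is needed.
The proof in \cite{PR} also relies on the non-compactness theorem of \cite{PR1} and on the classification in \cite{PR2}. We use neither, since a short signature computation gives both conclusions.

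Several ingredients are borrowed. The description of closed invariant $3$-forms by means of invariant quadratic forms vanishing on the isotropy algebra rests on Koszul's work \cite{Kos}; for compact groups it is worked out by Lauret and Will \cite{LW}, see also \cite[Thm.~2.1]{PR3}.
The fact that involutions of $\G_2$-structures have associative fixed sets is familiar from the work of Joyce \cite[Prop.~5.7]{Joy}.
When the center is non-trivial, we follow \cite{PR} in contracting $\f$ with a central vector and in looking at the vectors fixed by a torus of the isotropy group. The signature computation is an algebraic counterpart of the reduction to four-dimensional symmetric spaces in \cite{PR2}.

Section \ref{sectprelim} collects the classical facts we need and translates the problem into Lie algebra terms. Theorem \ref{Main} is proved in Section \ref{sectproof}.

\subsection*{Notation}
The Lie algebra of a Lie group is denoted by the corresponding gothic letter, and $B$ is the Killing form of $\gg$. The vector field on $\M$ generated by $X\in\gg$ is $\widehat X$. The \emph{positive index} of a symmetric bilinear form is the largest dimension of a subspace on which it is positive definite.

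\section{Preliminaries}\label{sectprelim}

A $\G_2$-structure $\f$ determines a Riemannian metric $g$ and an orientation, and it is parallel exactly when $d\f=0$ and $d{*_\f}\f=0$ \cite{FeGr}.
Fix $p\in\M$ and view $\G_2$ as the stabilizer of $\f_p$. The stabilizer in $\G_2$ of a unit vector $z\in T_p\M$ is $\SU(3)$, acting in the standard way on $z^\perp\cong\C^3$, and
\begin{equation}\label{split}
\f_p=\omega\W z^\flat+\psi,\qquad *_\f\f_p=\tfrac12\,\omega^2+{*\psi}\W z^\flat .
\end{equation}
Here $\omega=\iota_z\f_p=g(J\cdot,\cdot)$ is the K\"ahler form of $\C^3$, $\psi$ is the real part of its complex volume form, and $*$ is its Hodge operator. The diagonal matrices of $\SU(3)$ form a maximal torus of $\G_2$. The next lemma contains the only other properties of $\G_2$ we use.

\begin{lemma}\label{G2}\
\begin{enumerate}[\rm i)]
\item A non-zero element of $\gg_2$ has rank at least four as an endomorphism of $T_p\M$.
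\item An abelian subalgebra of $\gg_2$ has dimension at most two. If its dimension is two, the vectors it annihilates form a line.
\item The fixed space of an element of order two in $\G_2$ is a $3$-plane on which $\f_p$ is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
After a conjugation, we can work in the diagonal torus of $\SU(3)$ acting on $\R z\oplus\C^3$. Its Lie algebra consists of the matrices $\diag(ia,ib,ic)$ with $a+b+c=0$, which gives i) and ii). Its elements of order two are $\diag(1,-1,-1)$ and its permutations. The fixed space of each is spanned by $z,v,Jv$ for a unit vector $v\in\C^3$, and $\f_p(z,v,Jv)=1$.
\end{proof}

We also need two classical facts about a real semisimple Lie algebra $\gs$.

\begin{enumerate}[(A)]
\item The complex simple Lie algebras of dimension at most ten are $\gsl(2,\C)$, $\gsl(3,\C)$ and $\so(5,\C)$, see \cite[Ch.~X]{Hel}. Hence $\dim\gs\neq7$, and if $\dim\gs\in\{8,10\}$, then $\gs$ has simple complexification and is one of
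\[
\su(3),\quad\su(2,1),\quad\gsl(3,\R),\quad\so(5),\quad\so(4,1),\quad\so(3,2).
\]
The Killing forms of these algebras have positive index $0,4,5,0,4,6$, respectively.
\item In the Chevalley--Eilenberg complex $(\Lambda\gs^*,d)$, every closed $2$-form is exact (Whitehead's lemma, see \cite{CE}), and every closed $3$-form equals $d\alpha+Q([\cdot,\cdot],\cdot)$ for some $\alpha\in\Lambda^2\gs^*$ and some $\ad(\gs)$-invariant symmetric bilinear form $Q$ \cite{Kos}.
\end{enumerate}
On any Lie algebra, the differential of a $2$-form is
\begin{equation}\label{d}
d\alpha(X,Y,U)=-\alpha([X,Y],U)-\alpha([Y,U],X)-\alpha([U,X],Y).
\end{equation}

For the rest of the paper, $\f$ is closed and $\G\subseteq\Aut(\M,\f)$ is a transitive Lie subgroup with $\gg=\gg_s\oplus\gz$, where $\gg_s$ is semisimple and $\gz$ is the center.
The identity component of $\G$ is normal and transitive, so we may take $\G$ connected; for an irreducible action this is automatic.
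Let $\H$ be the identity component of the stabilizer of $p$. The isotropy representation embeds $\H$ into $\G_2$, and we let $\overline\H$ be the closure of the image. It is a compact connected group.

\begin{lemma}\label{iso}\
\begin{enumerate}[\rm i)]
\item The adjoint action of $\H$ extends to a continuous action of $\overline\H$ by automorphisms of $\gg$, and the map $\gg\to T_p\M$, $X\mapsto\widehat X_p$, is $\overline\H$-equivariant.
\item The endomorphisms $\ad X$, $X\in\gh$, are semisimple, and $B$ is negative definite on $\gh$.
\item A semisimple ideal of $\gg$ of rank one meets $\gh$ trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
A Killing field is determined by its $1$-jet at $p$. Thus $X\mapsto(\widehat X_p,(\nabla\widehat X)_p)$ is an $\H$-equivariant embedding of $\gg$ into the $\G_2$-module $T_p\M\oplus\so(T_p\M)$, and i) follows by continuity.
Let $0\neq X\in\gh$. By Lemma \ref{G2}~i), $\ad X$ has rank at least four. It is also skew-symmetric for an $\overline\H$-invariant inner product on $\gg$, whence ii). Finally, a semisimple ideal of rank one has dimension three, so it cannot contain the image of $\ad X$, and therefore it cannot contain $X$.
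\end{proof}

Let $\gm$ be the $B$-orthogonal complement of $\gh$. By the lemma, $\gg=\gh\oplus\gm$ is an $\overline\H$-invariant decomposition. Note that $\gz\subseteq\gm$. We identify $\gm$ with $T_p\M$.
Pulling back along the orbit map $\G\to\M$, we regard $\G$-invariant forms on $\M$ as elements of $(\Lambda\gg^*,d)$. In this way $\f$ becomes a closed $\overline\H$-invariant $3$-form on $\gg$ with $\iota_X\f=0$ for all $X\in\gh$.

\section{Proof of the Main Theorem}\label{sectproof}

We first show that $\gz\neq\{0\}$, and then use a central vector to split $\M$.

\subsection{Case $\gg$ semisimple}
In this part, the action need not be irreducible and $\f$ is allowed to be parallel.

\begin{lemma}\label{Q}
If $\gg$ is semisimple, then $\gh\neq\{0\}$, and an $\ad(\gg)$-invariant symmetric bilinear form $Q$ on $\gg$ which vanishes on $\gh\times\gh$ is zero.
\end{lemma}
\begin{proof}
Let $\gt$ be a maximal abelian subalgebra of the compact Lie algebra $\gh$.
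If $\dim\gt\leq1$, then $\gh$ is $\{0\}$, $\R$ or $\su(2)$, so that $\dim\gg$ is $7$, $8$ or $10$. By (A), $\gh\neq\{0\}$ and $\gg$ has simple complexification. Thus $Q$ is a multiple of $B$, and it is zero because $B$ is definite on $\gh$.

Otherwise, Lemma \ref{G2}~ii) shows that $\dim\gt=2$ and that the centralizer $\gc$ of $\gt$ in $\gg$ is the sum of $\gt$ and a line in $\gm$. In particular $\gc$ is abelian. Since $\gt$ consists of semisimple elements, $\gc$ is a Cartan subalgebra of $\gg$.
Write $\gg=\gs_0\oplus\gs_1$, where the ideal $\gs_0$ is the kernel of $Q$ and $\gs_1$ is the complementary ideal. Then $\gc=\gc_0\oplus\gc_1$, with $\gc_i$ a Cartan subalgebra of $\gs_i$. The form $Q$ is non-degenerate on $\gs_1$, and hence on $\gc_1$, because $\gs_1=\gc_1\oplus[\gc_1,\gs_1]$ is a $Q$-orthogonal sum.

Suppose that $\gs_1\neq\{0\}$. The projection $\gt_1$ of $\gt$ to $\gc_1$ is non-zero, for otherwise $\gs_1$ would lie in the abelian algebra $\gc$. As $Q$ vanishes on $\gt_1\times\gt_1$, we get
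\[
2\leq2\dim\gt_1\leq\dim\gc_1=3-\dim\gc_0 .
\]
Therefore $\dim\gt_1=1$, so that $\gt\cap\gs_0\neq\{0\}$, and $\gs_0$ has rank one. This contradicts Lemma \ref{iso}~iii).
\end{proof}

The next proposition proves Corollary \ref{Cor}.

\begin{proposition}\label{notss}
The Lie algebra $\gg$ is not semisimple.
\end{proposition}
\begin{proof}
Suppose it is, and use (B) to write $\f=d\alpha+Q([\cdot,\cdot],\cdot)$. Both $\f$ and $Q$ are $\overline\H$-invariant, so after averaging over $\overline\H$ we may assume that $\alpha$ is $\overline\H$-invariant, too. For $X\in\gh$, the first and the last term in \eqref{d} then cancel, and
\[
0=\f(X,Y,U)=\alpha(X,[Y,U])+Q(X,[Y,U]),\qquad Y,U\in\gg .
\]
Since $\gg=[\gg,\gg]$, we have $\alpha(X,\cdot)=-Q(X,\cdot)$ for every $X\in\gh$. Thus $Q$ is both symmetric and skew-symmetric on $\gh$, and Lemma \ref{Q} gives $Q=0$. Consequently,
\begin{equation}\label{exact}
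\f=d\alpha,\qquad\alpha(\gh,\gg)=0 .
\end{equation}

Again by Lemma \ref{Q}, the compact connected group $\overline\H$ is non-trivial. It therefore contains a circle, and so an element $\sigma$ of order two. By Lemma \ref{G2}~iii), the fixed space $\ga\subset\gm$ of $\sigma$ is a $3$-plane with $\f|_\ga\neq0$.
The form $B$ is non-degenerate on $\gm$ and the two eigenspaces of $\sigma$ are $B$-orthogonal. Hence $\ga$ has a $B$-orthogonal basis $e_1,e_2,e_3$ with $B(e_i,e_i)\neq0$.
If $\{i,j,k\}=\{1,2,3\}$, the bracket $[e_i,e_j]$ is fixed by $\sigma$, so it lies in $\gh\oplus\ga$. It is also $B$-orthogonal to $e_i$ and $e_j$, whence
\[
[e_i,e_j]\in\gh\oplus\R e_k .
\]
By \eqref{exact}, $\alpha([e_i,e_j],e_k)=0$. Now \eqref{d} yields $\f(e_1,e_2,e_3)=d\alpha(e_1,e_2,e_3)=0$, a contradiction.
\end{proof}

\subsection{Case $\gg$ not semisimple}
We now assume all the hypotheses of Theorem \ref{Main}. They imply that
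\[
\gg_s\neq\{0\},\qquad\gh\subseteq\gg_s .
\]
Indeed, if $\gg$ were abelian, every invariant form would be closed, including $*_\f\f$, and $\f$ would be parallel.
If $\gh\not\subseteq\gg_s$, some hyperplane of $\gg$ would contain $\gg_s$ but not $\gh$. Such a hyperplane is an ideal which maps onto $T_p\M$. All orbits of the corresponding proper normal subgroup would be open, so this subgroup would be transitive.

By Proposition \ref{notss}, we can choose $Z\in\gz\subseteq\gm$ of unit length. Put $\omega\coloneqq\iota_Z\f\in\Lambda^2\gg^*$. Its kernel is $\gh\oplus\R Z$ by \eqref{split}, and it is closed by Cartan's formula, since $d\f=0$ and $\ad Z=0$.
Formula \eqref{d} then gives $\omega([\gg,\gg],\gz)=0$. Moreover, the restriction of $\omega$ to $\gg_s$ is exact by (B). Hence there is $W\in\gg_s$ such that
\begin{equation}\label{omega}
\omega(\gg_s,\gz)=0,\qquad\omega(X,Y)=B([W,X],Y),\quad X,Y\in\gg_s .
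\end{equation}

\begin{lemma}\label{center}
The algebra $\gh$ is the centralizer of $W$ in $\gg_s$, the center is $\gz=\R Z$, and $\dim\gg_s\in\{8,10\}$. Moreover, $\gn\coloneqq\gm\cap\gg_s$ is the $g$-orthogonal complement of $Z$ in $\gm$.
\end{lemma}
\begin{proof}
By \eqref{omega}, the centralizer of $W$ in $\gg_s$ is $\gg_s\cap\ker\omega=\gh$. In particular $W\in\gh$, so $W$ is semisimple and belongs to a Cartan subalgebra $\gt$ of $\gg_s$, which is then contained in $\gh$. Lemma \ref{iso}~iii) shows that $\dim\gt\geq2$. By Lemma \ref{G2}~ii), $\dim\gt=2$ and the vectors of $\gm$ commuting with $\gt$ form a line. Thus $\gz=\R Z$ and $\gm=\gn\oplus\R Z$.

The $g$-skew-symmetric endomorphism $\ad W|_\gm$ kills $Z$ and is invertible on $\gn$, so $\gn=Z^\perp$. Since $\gg_s$ has rank two and $W\neq0$, at most one pair of opposite roots vanishes on $W$. Hence $\dim\gh\in\{2,4\}$, and $\dim\gg_s=\dim\gh+6\in\{8,10\}$.
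\end{proof}

\begin{proposition}\label{sign}
The Lie algebra $\gg_s$ is isomorphic to $\su(2,1)$ or to $\so(4,1)$, and $\M$ is not compact.
\end{proposition}
\begin{proof}
As $\ad W|_\gm$ lies in $\gg_2$ and kills $Z$, it acts on $\gn=Z^\perp\cong\C^3$ as an invertible element of $\su(3)$. So $\gn$ is the $g$-orthogonal sum of three complex lines $\gn_j$ with
\[
\ad W|_{\gn_j}=\lambda_jJ,\qquad\lambda_j\in\R\smallsetminus\{0\},\qquad\lambda_1+\lambda_2+\lambda_3=0 .
\]
For $X\in\gn_j$ and $Y\in\gn$, equation \eqref{omega} reads $g(JX,Y)=\lambda_jB(JX,Y)$. The lines $\gn_j$ are therefore $B$-orthogonal, and $B=\lambda_j^{-1}g$ on $\gn_j$.
Either one or two of the $\lambda_j$ are positive, and $B$ is negative definite on $\gh$. Hence the Killing form of $\gg_s=\gh\oplus\gn$ has positive index $2$ or $4$. In the list (A), only $\su(2,1)$ and $\so(4,1)$ have this property.
Neither of them embeds into the Lie algebra of a compact group, so the isometry group of $\M$ is not compact, and neither is $\M$.
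\end{proof}

It remains to prove ii). The universal cover of $\G$ is $\widetilde\G_s\times\R$, where the factor $\R$ is generated by $Z$. The universal cover of $\M$ is the quotient of this group by the connected subgroup $\widetilde\H$ with Lie algebra $\gh$. Since $\gh\subseteq\gg_s$, it equals $(\widetilde\G_s/\widetilde\H)\times\R$.

By Lemma \ref{center}, $\widetilde\H$ is the identity component of the stabilizer of $W$ in $\widetilde\G_s$. This stabilizer is connected, as it is for any elliptic element; we recall the reason.
The group $\exp(\R\ad W)$ is relatively compact, so $W\in\gk$ for some Cartan decomposition $\gg_s=\gk\oplus\gp$. The polar decomposition $\widetilde\G_s=\K\exp\gp$, with $\K$ connected, is unique \cite[Ch.~VI]{Hel} and is preserved under conjugation by $\exp(tW)$. Thus the stabilizer is $\K_W\exp(\gp\cap\ker\ad W)$, where $\K_W$ is the stabilizer in $\K$. Finally, $\K_W$ is connected because the flag manifold $\K/\K_W$ is simply connected.
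Therefore $\widetilde\G_s/\widetilde\H$ is the adjoint orbit $\mathcal O\coloneqq\Ad(\G_s)W$, which $B$ identifies with a coadjoint orbit.

On $\mathcal O\times\R$, the vector field $\partial_s=\widehat Z$ has unit length and is orthogonal to the slices $\mathcal O\times\{s\}$. This holds at the base point by Lemma \ref{center}, and everywhere by homogeneity. By \eqref{split} and the invariance under $\widetilde\G_s\times\R$, we obtain
\[
\f=\omega\W ds+\psi,\qquad *_\f\f=\tfrac12\,\omega^2+{*\psi}\W ds ,
\]
for a $\G_s$-invariant $\SU(3)$-structure $(\omega,\psi)$ on $\mathcal O$. The equation $d\f=0$ gives $d\omega=0$ and $d\psi=0$. Then $d{*_\f}\f=(d{*}\psi)\W ds$, and $d{*}\psi\neq0$ because $\f$ is not parallel. This completes the proof of Theorem \ref{Main}.\qed

\end{document}
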